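\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mD}{\mathscr{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\begin{center}
\textbf{\Large Gauge invariance of Bethe vectors for the open XXX chain\\[1.2ex]
with triangular boundaries}\\[2ex]
Claude. Autonomous unpublished manuscript\\[2ex]
MSC numbers: 82B23; 81R12\\
Keywords: Bethe vectors; reflection equation; triangular boundaries
\end{center}

\begin{abstract}
\textsl{We give a short proof that the Bethe vectors of Belliard, Cramp\'e and Ragoucy are eigenvectors of the open XXX chain with two upper triangular boundary matrices. The proof covers their explicit coefficients and includes non-diagonalizable boundaries. It rests on the invariance of these vectors under a one-parameter group of conjugations, and it uses no commutation relation involving the annihilation operator.}
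\end{abstract}

\medskip

The algebraic Bethe ansatz for open spin chains goes back to Sklyanin \cite{Skl}, who treated diagonal boundary matrices. For the XXX chain, his construction still applies when the right matrix $K$ is triangular \cite{MRM}. When the left matrix $\overline K$ is triangular too, the annihilation operator $\mC$ enters the transfer matrix, and a single product of creation operators $\mB$ no longer suffices. Belliard, Cramp\'e and Ragoucy \cite{BCR} solved this case, diagonalizable or not, by a sum of such products with explicit factorized coefficients. Their proof computes the action of $\mC$ on products of $\mB$'s, which contains a double sum quadratic in the vacuum eigenvalues, and then cancels four families of terms. The same action is used in the XXZ version \cite{PL} and in the off-shell version \cite{AMS}. A different description, through a map from the eigenvectors of the diagonal chain, is given in \cite{Fra}.

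The closest earlier work is \cite{BC} and \cite[Section~4]{Bel}. There one diagonalizes $\overline K$ by a constant matrix and applies Sklyanin's computation to the conjugated operators. This quickly produces eigenvectors, but it leaves out two parts of the result of \cite{BCR}. First, these eigenvectors must be identified with the explicit sum. The identification is reported for small chains in \cite{BC}, while \cite{Bel} refers for the coefficients to the direct computation of \cite{PL}, and \cite{BP} states an expansion whose coefficients are sums over permutations. Second, the conjugation does not exist when $\overline K$ is a Jordan block. The vectors of \cite{AMS} are singular in that case as well.

In this letter we obtain the whole result without the action of $\mC$, and without expanding any product of conjugated operators. We differentiate the explicit sum with respect to the parameter of the conjugation and find zero. The sum can then be evaluated at the point where only one of its terms survives. To reach the Jordan block, we add sites that decouple in the limit, chosen so that the Bethe parameters do not move. Apart from Sklyanin's basic relations, the only tool is one partial fraction expansion.

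\section{Transfer matrix and pseudo-vacuum}

\subsection{The open chain}

Let $R(u)=u+\eta P$, where $\eta\neq0$ and $P$ is the permutation of $\mathbb C^2\otimes\mathbb C^2$. The boundary matrices are
\begin{equation}\label{K}
K(u)=a+u\begin{pmatrix}b&c\\0&-b\end{pmatrix},\qquad
\overline K(u)=\bar a-(u+\eta)\begin{pmatrix}\bar b&\bar c\\0&-\bar b\end{pmatrix},
\end{equation}
with arbitrary complex parameters. For a chain of $L$ sites with arbitrary inhomogeneities $\xi_j$, we label the auxiliary space by $0$ and set
\begin{equation}\label{dress}
B_0(u)=T_0(u)K_0(u)T_0(-u)^{-1},\qquad T_0(u)=R_{01}(u-\xi_1)\cdots R_{0L}(u-\xi_L).
\end{equation}
This matrix obeys the reflection equation
\begin{equation}\label{RE}
R_{12}(u-v)B_1(u)R_{12}(u+v)B_2(v)=B_2(v)R_{12}(u+v)B_1(u)R_{12}(u-v),
\end{equation}
because $K$ does and because the dressing \eqref{dress} sends solutions to solutions \cite{Skl}. In terms of
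\[
\mA=B_{11},\qquad \mB=B_{12},\qquad \mC=B_{21},\qquad \mD(u)=B_{22}(u)-\frac{\eta}{2u+\eta}B_{11}(u),
\]
the transfer matrix is
\begin{equation}\label{t}
t(u)=\operatorname{tr}_0\big(\overline K_0(u)B_0(u)\big)=\kappa_1(u)\mA(u)+\kappa_2(u)\mD(u)-\bar c\,(u+\eta)\,\mC(u),
\end{equation}
with $\kappa_1(u)=\frac{2(u+\eta)}{2u+\eta}(\bar a-\bar bu)$ and $\kappa_2(u)=\bar a+\bar b(u+\eta)$.

The matrix $R(u)$ commutes with $M\otimes M$ for every $M\in GL(2)$. Conjugating both boundary matrices by $M$ therefore conjugates $t(u)$ by $M^{\otimes L}$. Thus \eqref{K} accounts for all pairs of boundary matrices that are triangular in a common basis.

\subsection{Pseudo-vacuum}

The vector $\ket\Omega=e_1^{\otimes L}$, where $e_1=(1,0)^t$, satisfies
\begin{equation}\label{vac}
\mA(u)\ket\Omega=\Lambda_1(u)\ket\Omega,\qquad \mD(u)\ket\Omega=\Lambda_2(u)\ket\Omega,\qquad \mC(u)\ket\Omega=0,
\end{equation}
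with \cite{Skl,MRM}
\[
\Lambda_1(u)=(a+bu)\prod_{j=1}^L\frac{\eta+u-\xi_j}{\eta-u-\xi_j},\qquad
\Lambda_2(u)=\frac{2u\,(a-b(u+\eta))}{2u+\eta}\prod_{j=1}^L\frac{u^2-\xi_j^2}{\eta^2-(u+\xi_j)^2}.
\]
These expressions will play no role. We call \emph{model} any solution $B(u)$ of \eqref{RE}, rational in $u$ and with entries acting on a finite-dimensional space, together with a vector $\ket\Omega\ne0$ satisfying \eqref{vac} for some functions $\Lambda_1,\Lambda_2$. Its transfer matrix is defined by \eqref{t}.

\subsection{Conjugation and additional sites}\label{sec:ops}

We use two standard ways of passing from one model to another. The first is conjugation by $g_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$:
\begin{equation}\label{conj}
B(u;s)=g_s^{-1}B(u)g_s=
\begin{pmatrix}B_{11}-sB_{21}&\ B_{12}+s(B_{11}-B_{22})-s^2B_{21}\\ B_{21}&B_{22}+sB_{21}\end{pmatrix}.
\end{equation}
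By the invariance of $R$ and by \eqref{vac}, this is a model with the same $\ket\Omega$, $\Lambda_1$ and $\Lambda_2$. It has the same transfer matrix if $\overline K$ is conjugated too, which amounts to replacing $\bar c$ by
\begin{equation}\label{cs}
\bar c(s)=\bar c+2\bar bs .
\end{equation}

The second is the addition of a site $n$, with a parameter $\theta\in\mathbb C$:
\begin{equation}\label{site}
B'_0(u)=\big(1-\theta R_{0n}(u)\big)\,B_0(u)\,\big(1+\theta R_{0n}(u)\big),\qquad \ket{\Omega'}=e_1\otimes\ket\Omega .
\end{equation}
For $\theta\neq0$ this is, up to a scalar factor, the dressing \eqref{dress} by one site of inhomogeneity $1/\theta$. For $\theta=0$ the new site is decoupled. In both cases we get a model, with (see Appendix~\ref{app})
\begin{equation}\label{sitevac}
\Lambda_1'(u)=\big(1-\theta^2(u+\eta)^2\big)\Lambda_1(u),\qquad \Lambda_2'(u)=(1-\theta^2u^2)\Lambda_2(u).
\end{equation}

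\section{The Bethe ansatz}

\subsection{Bethe vectors}

We fix parameters $u_1,\dots,u_N$ and put $\cN=\{1,\dots,N\}$. For $I\subset\cN$ we write $\overline I=\cN\setminus I$. Let
\[
f(u,v)=\frac{(u-v-\eta)(u+v)}{(u-v)(u+v+\eta)},\qquad h(u,v)=f(-u-\eta,v)=\frac{(u-v+\eta)(u+v+2\eta)}{(u-v)(u+v+\eta)} .
\]
We abbreviate $f(u,\bu_I)=\prod_{k\in I}f(u,u_k)$, and likewise for $h$. As in \cite{BCR}, the $u_j$ are distinct and the formulas are required to make sense. Precisely, we assume that no $u_j$ is a pole of $B$ and that
\begin{equation}\label{hyp}
\text{the $2N$ numbers } u_j,\ -u_j-\eta\text{ are distinct},\qquad \bar bu_j\neq\bar a,\qquad f(u_j,u_k)\neq0\ \ (j\neq k).
\end{equation}

The Bethe vector of \cite{BCR} is
\begin{equation}\label{BV}
\ket\Phi=\sum_{I\subset\cN}W_I\prod_{i\in I}\mB(u_i)\ket\Omega,\qquad
W_I=\frac{\prod_{i\in\overline I}\bar c\,\mu_i\,h(u_i,\bu_{\cN\setminus i})}{\prod_{j,k\in\overline I,\ j<k}h(u_j,u_k)f(u_j,u_k)},
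\end{equation}
where $\mu_i=\dfrac{(2u_i+\eta)\Lambda_2(u_i)}{2(\bar bu_i-\bar a)}$. The factors $h$ of the denominator cancel, and we always use the reduced form
\begin{equation}\label{w}
W_I=\bar c^{\,|\overline I|}\,w_I,\qquad
w_I=\prod_{i\in\overline I}\mu_i\,h(u_i,\bu_I)\prod_{j,k\in\overline I,\ j<k}\frac{h(u_k,u_j)}{f(u_j,u_k)} .
\end{equation}
The last ratio equals $(u_j+u_k+2\eta)/(u_j+u_k)$, which is symmetric in $j$ and $k$. Separating the factors that contain a given index $j\in\overline I$, we find
\begin{equation}\label{rec}
w_I\,f(u_j,\bu_{\overline I\setminus j})=\mu_j\,h(u_j,\bu_I)\,w_{I\cup j}.
\end{equation}

\subsection{The eigenvalue equation}

We can now state the result of \cite{BCR}, which we prove for every model and all $\bar a,\bar b,\bar c$. \emph{Suppose that the parameters $u_j$ satisfy \eqref{hyp} and the Bethe equations}
\begin{equation}\label{BE}
\frac{2u_j}{2u_j+\eta}(\bar a-\bar bu_j)\,\Lambda_1(u_j)\,f(u_j,\bu_{\cN\setminus j})
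=\big(\bar a+\bar b(u_j+\eta)\big)\,\Lambda_2(u_j)\,h(u_j,\bu_{\cN\setminus j}),\qquad j\in\cN.
\end{equation}
\emph{Then, identically in $u$,}
\begin{equation}\label{main}
t(u)\ket\Phi=\Lambda(u)\ket\Phi,\qquad
\Lambda(u)=\kappa_1(u)\Lambda_1(u)f(u,\bu_\cN)+\kappa_2(u)\Lambda_2(u)h(u,\bu_\cN).
\end{equation}
As in \cite{BCR}, the statement does not address the non-vanishing or the completeness of these vectors.

\section{Proof of relation (\ref{main})}

The following notation treats $\mA$ and $\mD$ together. We put
\[
u^+=u,\qquad u^-=-u-\eta,\qquad \mA^+(u)=\frac{2u}{2u+\eta}\mA(u),\qquad \mA^-(u)=-\mD(u),
\]
and call $\lambda^\pm(u)$ the eigenvalue of $\mA^\pm(u)$ on $\ket\Omega$. The indices $\sigma,\tau,\nu$ run over $\pm$. We also set
\[
p(z)=\bar a-\bar bz,\qquad r(z)=\frac{2\eta z}{2z+\eta},\qquad
E_j^\tau(I)=\lambda^\tau(u_j)\,f(u_j^\tau,\bu_{I\setminus j}).
\]
The Bethe equations \eqref{BE} become
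\begin{equation}\label{BE2}
\sum_\tau p(u_j^\tau)\,E_j^\tau(\cN)=0 .
\end{equation}
Sklyanin's relations, recalled in Appendix~\ref{app}, say that the $\mB$'s commute and that
\begin{equation}\label{AB}
\mA^\sigma(u)\mB(v)=f(u^\sigma,v)\,\mB(v)\mA^\sigma(u)+r(u^\sigma)\,\mB(u)\sum_\tau\frac{\mA^\tau(v)}{u^\sigma-v^\tau}.
\end{equation}
Finally, $f(y,v)$ tends to $1$ as $y\to\infty$ and has residue $-r(v^\tau)$ at $y=v^\tau$. Hence, for $J\subset\cN$,
\begin{equation}\label{PF}
f(y,\bu_J)=1-\sum_{j\in J}\ \sum_{z=u_j^\pm}\frac{r(z)\,f(z,\bu_{J\setminus j})}{y-z}.
\end{equation}

\subsection{Actions of $\mA^\pm(u)$ and $\partial_s$}\label{sec:act}

In Sections~\ref{sec:act}--\ref{sec:diag}, all operators are built from the conjugated matrix $B(u;s)$. Differentiating \eqref{conj} gives
\begin{equation}\label{dB}
\partial_s\mB(v)=B_{11}(v;s)-B_{22}(v;s)=\mA^+(v)+\mA^-(v).
\end{equation}
We claim that the vectors $\ket I=\prod_{i\in I}\mB(u_i)\ket\Omega$, which depend on $s$, satisfy
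\begin{align}
\mA^\sigma(u)\ket I&=\lambda^\sigma(u)f(u^\sigma,\bu_I)\ket I
+r(u^\sigma)\,\mB(u)\sum_{j\in I}\sum_\tau\frac{E_j^\tau(I)}{u^\sigma-u_j^\tau}\,\ket{I\setminus j},\label{actA}\\
\partial_s\ket I&=\sum_{j\in I}\sum_\tau E_j^\tau(I)\,\ket{I\setminus j}.\label{actd}
\end{align}
The first formula is Sklyanin's. The second is an open-chain analogue of the action of the total spin raising operator on periodic Bethe vectors \cite{Fad}; its coefficient also appears in \cite[Appendix~B]{BP}.

One induction proves both, the case $I=\emptyset$ being clear. Write $\ket I=\mB(u_k)\ket{I\setminus k}$, apply \eqref{AB} or \eqref{dB}, and use the formulas for $I\setminus k$, including \eqref{actA} at $u=u_k$. The first term of \eqref{actA} and the terms $j=k$ appear at once. For $j\neq k$, put $y=u^\sigma$ and $z=u_j^\tau$. The vectors $r(y)\mB(u)E_j^\tau(I\setminus k)\ket{I\setminus j}$ and $E_j^\tau(I\setminus k)\ket{I\setminus j}$ appear, respectively, with the coefficients
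\[
\frac{f(y,u_k)}{y-z}+\sum_\nu\frac{r(u_k^\nu)}{(y-u_k^\nu)(u_k^\nu-z)}=\frac{f(z,u_k)}{y-z}
\qquad\text{and}\qquad
1+\sum_\nu\frac{r(u_k^\nu)}{u_k^\nu-z}=f(z,u_k).
\]
The second equality is \eqref{PF} for $J=\{k\}$, and the first is its divided difference between $y$ and $z$. Since $E_j^\tau(I\setminus k)f(z,u_k)=E_j^\tau(I)$, the induction is complete.

\subsection{Invariance of the Bethe vector}\label{sec:inv}

The Bethe vector of the conjugated model is
\[
\ket{\Phi(s)}=\sum_{I\subset\cN}(\bar c+2\bar bs)^{|\overline I|}\,w_I\,\ket I ,
\]
where $w_I$ does not depend on $s$. We show that $\ket{\Phi(s)}=\ket\Phi$ for all $s$. By \eqref{actd}, with $J=\overline I$,
\begin{equation}\label{dPhi}
\partial_s\ket{\Phi(s)}=\sum_{I\neq\cN}(\bar c+2\bar bs)^{|J|-1}
\Big[\,2\bar b\,|J|\,w_I+\sum_{j\in J}\sum_\tau w_{I\cup j}\,E_j^\tau(I)\Big]\ket I .
\end{equation}
The terms of the inner sum are
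\begin{equation}\label{term}
w_{I\cup j}\,E_j^\tau(I)=w_I\,\frac{2p(z)}{2z+\eta}\,f(z,\bu_{J\setminus j}),\qquad z=u_j^{-\tau}.
\end{equation}
For $\tau=-$ this is \eqref{rec}, because $\mu_j\,h(u_j,\bu_I)=\frac{2u_j+\eta}{2p(u_j)}E_j^-(I)$. The case $\tau=+$ follows from it, using $2u_j^-+\eta=-(2u_j+\eta)$ and the Bethe equation \eqref{BE2} in the form
\[
E_j^+(I)=-\frac{p(u_j^-)\,f(u_j^-,\bu_{J\setminus j})}{p(u_j)\,f(u_j,\bu_{J\setminus j})}\,E_j^-(I).
\]

Now $f(0,\bu_J)=1$, and $f(y,\bu_J)=1-2\eta|J|/y+O(y^{-2})$ at infinity. Evaluating \eqref{PF} at these two points gives\footnote{These are identities between rational functions of the $u_j$, so they remain true if some $u_j^\pm$ vanishes. They are a limiting form of the first of the two residue identities used in \cite{BCR}.}
\[
\sum_{j\in J}\sum_{z=u_j^\pm}\frac{f(z,\bu_{J\setminus j})}{2z+\eta}=0,\qquad
\sum_{j\in J}\sum_{z=u_j^\pm}\frac{z\,f(z,\bu_{J\setminus j})}{2z+\eta}=|J| .
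\]
Since $p(z)=\bar a-\bar bz$, the terms \eqref{term} add up to $-2\bar b\,|J|\,w_I$. Every bracket in \eqref{dPhi} vanishes, and $\ket{\Phi(s)}$ is constant.

\subsection{Case $\bar b\neq0$}\label{sec:diag}

Following \cite{BC,Bel}, we take $s=-\bar c/(2\bar b)$, so that $\bar c(s)=0$. Only the term $I=\cN$ remains in $\ket{\Phi(s)}$, and $\mC$ disappears from the transfer matrix:
\[
\ket\Phi=\ket{\Phi(s)}=\ket\cN,\qquad t(u)=(u+\eta)\sum_\sigma\frac{p(u^\sigma)}{u^\sigma}\,\mA^\sigma(u).
\]
We are left with the computation of \cite{Skl}. The first term of \eqref{actA} gives $\Lambda(u)\ket\cN$. For the others we use
\[
\sum_\sigma\frac{p(u^\sigma)\,r(u^\sigma)}{u^\sigma(u^\sigma-z)}
=\frac{2\eta}{2u+\eta}\Big(\frac{p(u^+)}{u^+-z}-\frac{p(u^-)}{u^--z}\Big)
=\frac{2\eta\,p(z)}{(u-z)(u+z+\eta)} .
\]
The last denominator is the same for $z=u_j^+$ and $z=u_j^-$. Therefore
\[
\big(t(u)-\Lambda(u)\big)\ket\cN=\sum_{j\in\cN}\frac{2\eta(u+\eta)}{(u-u_j)(u+u_j+\eta)}
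\Big[\sum_\tau p(u_j^\tau)E_j^\tau(\cN)\Big]\mB(u)\ket{\cN\setminus j},
\]
which vanishes by \eqref{BE2}. This proves \eqref{main} for every model when $\bar b\neq0$.

\subsection{Case $\bar b=0$}

We may assume $N\geq1$, and then $\bar a\neq0$ by \eqref{hyp}. We want to replace $\bar b$ by a small $\epsilon$, that is, $p$ by $p_\epsilon(z)=\bar a-\epsilon z$. Nothing guarantees that a given solution of the Bethe equations can be continued in $\epsilon$. We therefore keep the $u_j$ fixed and adjust the vacuum eigenvalues instead, in the spirit of Korepin's generalized model \cite{Kor}.

Add $N$ sites with parameters $\theta_1,\dots,\theta_N$. By \eqref{sitevac}, this multiplies $\lambda^\tau(u)$ by $\chi(u^{-\tau})$, where
\[
\chi(z)=\prod_{k=1}^N(1-\theta_k^2z^2)=1+q_1z^2+\dots+q_Nz^{2N}.
\]
The original Bethe equations read $E_j^+(\cN)+E_j^-(\cN)=0$. The same $u_j$ thus solve the Bethe equations of the longer model with $\bar b=\epsilon$, provided that
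\begin{equation}\label{lin}
p_\epsilon(u_j^+)\,\chi(u_j^-)=p_\epsilon(u_j^-)\,\chi(u_j^+),\qquad j\in\cN .
\end{equation}
These are $N$ linear equations for $q_1,\dots,q_N$. At $\epsilon=0$ they are homogeneous, and they say that the polynomial
\[
\sum_{k=1}^Nq_k\big((z+\eta)^{2k}-z^{2k}\big)
\]
vanishes at the $2N$ distinct points $u_j^\pm$. The polynomial multiplying $q_k$ has degree exactly $2k-1<2N$, so this forces all $q_k$ to be zero. The system \eqref{lin} is therefore nonsingular for small $\epsilon$, and its solution tends to $0$ with $\epsilon$. We take for the $\theta_k^2$ the roots of $x^N+q_1x^{N-1}+\dots+q_N$, which also tend to $0$.

For small $\epsilon\neq0$, the longer model satisfies \eqref{hyp} and \eqref{BE}, hence \eqref{main} by Section~\ref{sec:diag}. For generic $u$, both sides of \eqref{main} are continuous in $(\epsilon,\theta_1,\dots,\theta_N)$ at the origin: they are polynomial in the $\theta_k$, and the only denominators that vary are $p_\epsilon(u_j)\to\bar a\neq0$. At the origin the new sites are decoupled, and we obtain relation \eqref{main} for the original model, tensored with $e_1^{\otimes N}$. This ends the proof.

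\section{Conclusion}

The coefficients found in \cite{BCR} have a simple meaning: once the Bethe equations hold, they make the Bethe vector independent of the unipotent change of basis \eqref{conj}. Checking this requires only the first-order formula \eqref{actd}. The commutator $[\mC(u),\mB(v)]$, the action of $\mC(u)$ on products of creation operators, and the cancellation of the resulting double sums are not needed. Since we used only \eqref{RE} and \eqref{vac}, the proof also applies to chains with arbitrary spins.

For the XXZ chain, the constant conjugation is replaced by a transformation that depends on an integer \cite{Bel}. It would be interesting to know whether the coefficients of \cite{PL} follow from an invariance property of the same kind.

\appendix
\section{Exchange relations and vacuum eigenvalues}\label{app}

For any solution of \eqref{RE}, one has \cite{Skl} $\mB(u)\mB(v)=\mB(v)\mB(u)$ and
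\begin{align*}
\mA(u)\mB(v)&=f(u,v)\mB(v)\mA(u)+\eta\,\mB(u)\Big(\frac{2v\,\mA(v)}{(2v+\eta)(u-v)}-\frac{\mD(v)}{u+v+\eta}\Big),\\
\mD(u)\mB(v)&=h(u,v)\mB(v)\mD(u)+\frac{2\eta(u+\eta)}{2u+\eta}\,\mB(u)\Big(\frac{2v\,\mA(v)}{(2v+\eta)(u+v+\eta)}-\frac{\mD(v)}{u-v}\Big).
\end{align*}
Multiplying the first line by $2u/(2u+\eta)$ and the second by $-1$ gives \eqref{AB}.

To check \eqref{sitevac}, note that the $(i,j)$ entry of $R_{0n}(u)$ in the auxiliary space is $u\delta_{ij}+\eta e_{ji}$, where the $e_{ij}$ are the matrix units of site $n$. Since $e_{12}$ and $B_{21}$ annihilate $\ket{\Omega'}$, formula \eqref{site} gives $B'_{21}\ket{\Omega'}=0$ and
\[
B'_{11}\ket{\Omega'}=\big(1-\theta^2(u+\eta)^2\big)B_{11}\ket{\Omega'},\qquad
B'_{22}\ket{\Omega'}=\big((1-\theta^2u^2)B_{22}-\theta^2\eta^2B_{11}\big)\ket{\Omega'}.
\]
Forming $B'_{22}-\frac{\eta}{2u+\eta}B'_{11}$ yields \eqref{sitevac}.

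\end{document}
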